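\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ql}{{\bar{\mathbb Q}_\ell}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\olO}{\overline{\mathcal O}}
\newcommand{\Gr}{{\operatorname{Gr}}}
\newcommand{\cGr}{{\mathcal G\!r}}
\newcommand{\tGr}{\widetilde{\mathcal G\!r}}
\newcommand{\IC}{{\operatorname{IC}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{{\operatorname{id}}}
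\newcommand{\Sat}{P_{L^+G}(\Gr_G)}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\isoto}{\xrightarrow{\;\simeq\;}}

\begin{document}

\title[Geometric Satake from a Betti number]{The geometric Satake equivalence from the second Betti number of the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric Satake equivalence with $\Ql$-coefficients, for every connected reductive group over a separably closed field. The root datum of the Tannakian group is read off from the cohomological grading and the second Betti number of the flag variety. Semi-infinite orbits, hyperbolic localization, nearby cycles and the PRV conjecture are not used.
\end{abstract}

\maketitle
\tableofcontents
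\setcounter{section}{-1}

\section{Introduction}

Exchanging roots and coroots turns a connected reductive group $G$ into its Langlands dual group $\hat G$. The geometric Satake equivalence produces the same group from perverse sheaves on the affine Grassmannian of $G$. The purpose of this note is to show that, with coefficients of characteristic zero, this needs very little information about the affine Grassmannian.

Let $G$ be defined over a separably closed field $F$, and let $\ell$ be a prime invertible in $F$. Write $LG(R)=G(R(\!(t)\!))$ and $L^+G(R)=G(R[\![t]\!])$ for the loop groups, and $\Gr_G=LG/L^+G$ for the \emph{affine Grassmannian}, with base point $e_0$. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $X^\vee$ be the cocharacter lattice of $T$ and $X^\vee_+$ the monoid of dominant cocharacters. Each $\mu\in X^\vee_+$ gives an orbit $\calO_\mu=L^+G\cdot t^\mu e_0$, and we write $\IC_\mu$ for the intersection complex of its closure $\olO_\mu$. The $\IC_\mu$ are the simple objects of the \emph{Satake category} $\Sat$ of $L^+G$-equivariant perverse $\Ql$-sheaves. This category comes with the convolution product $\star$ (see \S\ref{convsec}) and with the functor
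\[
\om=\bigoplus_{j\in\mathbb Z}\om^j,\qquad \om^j(\calA)=H^j(\Gr_G,\calA),
\]
to finite dimensional $\Ql$-vector spaces. We take $\hat G$ over $\Ql$, with its maximal torus and Borel subgroup $\hat T\subset\hat B$. The dominant weights of $\hat G$ are thus the elements of $X^\vee_+$.

\begin{thm}\label{mainthm}
\emph{(i)} The category $\Sat$ is stable under convolution, and there is exactly one symmetric monoidal structure on $(\Sat,\star)$ for which $\om$ is symmetric monoidal.\smallskip\\
\emph{(ii)} The tensor functor $\om$ is exact and faithful, and it lifts to an equivalence of tensor categories
\[
(\Sat,\star)\isoto(\Rep_{\Ql}(\hat G),\otimes)
\]
under which $\om(\IC_\mu)$ is the irreducible representation of highest weight $\mu$, for all $\mu\in X_+^\vee$. This property determines the lift up to inner automorphisms of $\hat G$.
\end{thm}

This is the form of the theorem proved by Richarz \cite[Theorem 0.1]{Ri}. As there, $\om$ is understood to carry its K\"unneth isomorphism $\om(\calA\star\calB)\simeq\om(\calA)\otimes\om(\calB)$, whose construction is part of the proof.

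The theorem goes back to Lusztig \cite{Lu}, Ginzburg \cite{Gi}, Beilinson and Drinfeld \cite{BD}, and Mirkovi\'c and Vilonen \cite{MV}. Ginzburg's proof depends on the results of \cite{Lu} about the affine Hecke algebra. The other proofs known to us depend on the geometry of the \emph{semi-infinite orbits}, that is, the orbits of the loop group of the unipotent radical of $B$. Mirkovi\'c and Vilonen compute the dimensions of their intersections with the $\olO_\mu$. They deduce that convolution is semismall, and they use hyperbolic localization to construct a maximal torus of the Tannakian group. The shorter accounts for coefficients of characteristic zero by Zhu \cite[\S5]{Zhu} and by Baumann and Riche \cite[Part I]{BR} construct the torus in the same way. Fargues and Scholze \cite[Chapter VI]{FS} also use hyperbolic localization to reduce to semisimple rank one; see also \cite{CHS}. The proof closest to ours is that of Richarz, who does not construct the torus geometrically. He obtains the tensor structure from nearby cycles. From the dimension formula and semismallness he derives a geometric form of the PRV conjecture. He then applies a reconstruction theorem of Kazhdan, Larsen and Varshavsky \cite{KLV}, which rests on Kumar's proof of the PRV conjecture itself.

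None of these ingredients appears below. We use the description of the $L^+G$-orbits, the existence of Demazure resolutions and of Beilinson--Drinfeld Grassmannians, the decomposition theorem, Tannakian duality, and the basic theory of reductive groups. As in \cite{Ri}, the method is limited to coefficients of characteristic zero. There are two steps.

The first step is the tensor structure, for which we use the fusion construction of Beilinson and Drinfeld as presented in \cite{MV}. Its one delicate point is that a certain complex over $\bbA^2$ is an intermediate extension from the complement of the diagonal. By the decomposition theorem, the only possible obstruction is a direct summand supported over the diagonal. Such a summand would make the cohomology of the fibers jump, whereas this cohomology is constant. The perversity of convolution follows at once.

The second step is the identification of the Tannakian group, and here lies the main simplification. Let $\al_1,\dots,\al_r$ be the simple roots of $G$, let $2\rho$ be the sum of the positive roots, and put $d_\mu=\langle2\rho,\mu\rangle$. Write $\la\leq\mu$ if $\mu-\la$ is a sum of simple coroots $\al_i^\vee$, and call $\mu\in X_+^\vee$ \emph{regular} if $\langle\al_i,\mu\rangle>0$ for all $i$. We prove the following criterion by elementary highest weight theory.

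\begin{thm}[Recognition of the dual group]\label{recthm}
Let $H$ be a connected reductive group over $\Ql$, and grade its representations by means of a cocharacter $h:\bbG_m\to H$. Let $\mu\mapsto V_\mu$ be a bijection from $X^\vee_+$ to the set of isomorphism classes of irreducible representations of $H$. Assume:\smallskip\\
\emph{(a)} If $V_\nu$ occurs in $V_\la\otimes V_\mu$, then $\nu\leq\la+\mu$.\smallskip\\
\emph{(b)} The highest degree occurring in $V_\mu$ is $d_\mu$.\smallskip\\
\emph{(c)} For some regular $\mu$, the part of $V_\mu$ of degree $d_\mu-2$ has dimension at least $r$.\smallskip\\
Then there is an isomorphism $H\simeq\hat G$ under which each $V_\mu$ has highest weight $\mu$.
\end{thm}

We apply this to $V_\mu=\om(\IC_\mu)$ with its cohomological grading. Condition (a) then describes the support of a convolution, (b) says that $\dim\calO_\mu=d_\mu$, and (c) comes down to the equality $\dim H^2(G/B)=r$.

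Several ideas in this step are borrowed. The cohomological grading is identified with the cocharacter $2\rho$ in \cite{Gi} and \cite{MV}, once the dual torus is known. The comparison of dominant cones occurs in the proof of Mirkovi\'c and Vilonen, cf.\ \cite[\S9]{BR}. The detection of roots in tensor squares is taken from \cite{KLV} and \cite{Ri}. What we have not found in the literature is that the grading can replace the construction of the torus, and that the single count (c) then determines the roots. The arguments for semisimplicity and for the reductivity of the Tannakian group are the known ones. We include them so that the proof is complete.

In \S\ref{satsec} we prove semisimplicity and compute the highest cohomology groups of $\IC_\mu$. The tensor structure is constructed in \S\ref{convsec} and the Tannakian group in \S\ref{tansec}. Both theorems are proved in \S\ref{dualsec}. Appendix \ref{pervapp} contains our conventions on sheaves, and Appendix \ref{parapp} the proof of parity vanishing. Galois descent to other ground fields \cite[\S5]{Ri} is a separate step which starts from Theorem \ref{mainthm}, and we do not revisit it.

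\section{The Satake Category}\label{satsec}

From now on $F$ is algebraically closed. This is no loss of generality, see Appendix \ref{pervapp}. We use two elementary facts about the orbits \cite[\S2]{NP}, \cite[\S2.1]{Zhu}.
\begin{itemize}
\item[(O1)] The $\calO_\mu$ with $\mu\in X_+^\vee$ are the distinct $L^+G$-orbits in $\Gr_G$. The orbit $\calO_\mu$ is smooth of dimension $d_\mu$. Its closure is a projective variety, and is the union of the $\calO_\nu$ with $\nu\leq\mu$.
\item[(O2)] The stabilizer of $t^\mu e_0$ in $L^+G$ is connected. Setting $t=0$ makes $\calO_\mu$ a bundle of affine spaces over $G/P_\mu$, where $P_\mu$ is a parabolic subgroup whose Levi factor is the centralizer of $\mu$.
\end{itemize}
By (O2), equivariant sheaves on $\calO_\mu$ are constant, and $H^*(\calO_\mu)=H^*(G/P_\mu)$. The Bruhat decomposition shows that this cohomology vanishes in odd degrees. By Poincar\'e duality, so does $H^*_c(\calO_\mu)$. Since $\langle2\rho,\al_i^\vee\rangle=2$ for all $i$, we also have
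\begin{equation}\label{gap}
\nu<\mu\quad\Longrightarrow\quad d_\mu-d_\nu\in\{2,4,6,\dots\}.
\end{equation}

Let $i_\nu:\calO_\nu\to\Gr_G$ be the inclusion. Note that $\IC_\mu$ is an iterated extension of the complexes $i_{\nu!}i_\nu^*\IC_\mu$ with $\nu\leq\mu$. The following well-known lemma is proved in Appendix \ref{parapp}.

\begin{lem}\label{parity}
The cohomology sheaves of $\IC_\mu$ vanish in all degrees $j\not\equiv d_\mu\pmod 2$.
\end{lem}

It implies semisimplicity by a standard argument, cf.\ \cite{Ga}, \cite{JMW}.

\begin{prop}\label{semisimple}
The category $\Sat$ is semisimple, and its simple objects are the $\IC_\mu$ with $\mu\in X_+^\vee$.
\end{prop}

\begin{proof}
All objects have finite length, and the list of simple objects follows from (O1) and (O2). It remains to show that $\Hom(\IC_\la,\IC_\mu[1])=0$ for all $\la,\mu$. If $d_\la\not\equiv d_\mu\pmod2$, the two supports are disjoint by \eqref{gap}. Otherwise, for each $\nu$, both $i_\nu^*\IC_\la$ and $i_\nu^!\IC_\mu=\mathbb D(i_\nu^*\IC_\mu)$ have constant cohomology sheaves, placed in degrees congruent to $d_\mu$. As $\calO_\nu$ has no odd cohomology,
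\[
\Hom(i_{\nu!}i_\nu^*\IC_\la,\IC_\mu[1])=\Hom(i_\nu^*\IC_\la,i_\nu^!\IC_\mu[1])=0.
\]
The claim follows by d\'evissage.
\end{proof}

The next proposition will give conditions (b) and (c) of Theorem \ref{recthm}.

\begin{prop}\label{betti}
\emph{(i)} One has $\om^j(\IC_\mu)=0$ unless $|j|\leq d_\mu$ and $j\equiv d_\mu\pmod2$. For $j=\pm d_\mu$, this space has dimension one.\smallskip\\
\emph{(ii)} If $\mu$ is regular, then $\dim\om^{d_\mu-2}(\IC_\mu)=r$.
\end{prop}

\begin{proof}
By Lemma \ref{parity} and the vanishing of $H_c^*(\calO_\nu)$ in odd degrees, the groups $H^j_c(\calO_\nu,i_\nu^*\IC_\mu)$ are zero for $j\not\equiv d_\mu\pmod 2$. So all connecting maps in the long exact sequences of the stratification vanish, and
\[
\dim\om^j(\IC_\mu)=\sum_{\nu\leq\mu}\dim H^j_c(\calO_\nu,i_\nu^*\IC_\mu).
\]
This gives the assertion on parity. For $\nu<\mu$, the complex $i_\nu^*\IC_\mu$ lies in degrees $<-d_\nu$ by the definition of the intersection complex. Hence the term indexed by $\nu$ is zero for $j\geq d_\nu$, and by \eqref{gap} this includes all $j\geq d_\mu-2$. The term indexed by $\mu$ is the dimension of $H_c^{j+d_\mu}(\calO_\mu)$, which is dual to $H^{d_\mu-j}(G/P_\mu)$. Therefore
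\[
\dim\om^{d_\mu-k}(\IC_\mu)=\dim H^k(G/P_\mu)\qquad\text{for all }k\leq2.
\]
Together with the self-duality of $\IC_\mu$, this proves (i). If $\mu$ is regular, then $P_\mu$ is a Borel subgroup, and $G/P_\mu$ has exactly $r$ Bruhat cells of dimension one. This proves (ii).
\end{proof}

\begin{cor}\label{faithful}
The functor $\om$ is exact and faithful.
\end{cor}

\begin{proof}
It is an additive functor on a semisimple category, and it kills no simple object.
\end{proof}

\section{The Convolution Product}\label{convsec}

For $\calA,\calB\in\Sat$, the pullback of $\calA\boxtimes\calB$ to $LG\times\Gr_G$ descends to a perverse sheaf $\calA\tbox\calB$ on $LG\times^{L^+G}\Gr_G$. The \emph{convolution} is the equivariant complex
\[
\calA\star\calB=m_*(\calA\tbox\calB),
\]
where $m:LG\times^{L^+G}\Gr_G\to\Gr_G$ is the action map \cite[\S2]{NP}.

\begin{thm}\label{convthm}
\emph{(i)} If $\calA$ and $\calB$ lie in $\Sat$, then so does $\calA\star\calB$.\smallskip\\
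\emph{(ii)} There is a natural isomorphism of graded vector spaces
\[
c_{\calA,\calB}:\om(\calA\star\calB)\isoto\om(\calA)\otimes\om(\calB),
\]
given by \eqref{cdef} below. The product $\star$, with unit object $\IC_0$, admits unique associativity, commutativity and unit constraints for which $(\om,c)$ is a symmetric monoidal functor to vector spaces.
\end{thm}

The proof is completed in \S\ref{symsec}. We first record what the decomposition theorem gives directly.

\begin{lem}\label{support}
The complex $\IC_\la\star\IC_\mu$ is Verdier self-dual, and it is a direct sum of shifts of sheaves $\IC_\nu$ with $\nu\leq\la+\mu$.
\end{lem}

\begin{proof}
The support of $\IC_\la\tbox\IC_\mu$ is a bundle over $\olO_\la$ with fiber $\olO_\mu$, so it is an irreducible proper variety of dimension $d_{\la+\mu}$. Local triviality shows that $\IC_\la\tbox\IC_\mu$ is its intersection complex. The image of this variety under $m$ is closed, irreducible and $L^+G$-stable. It contains $t^{\la+\mu}e_0$ and has dimension at most $d_{\la+\mu}$, so it equals $\olO_{\la+\mu}$. Now $m_*$ commutes with duality and preserves equivariance, and Theorem \ref{decomp} applies.
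\end{proof}

\subsection{Beilinson--Drinfeld Grassmannians}
We recall the standard global version of $m$, for the affine line with coordinate $z$; see \cite[\S5]{MV} and \cite[\S3.1]{Zhu}. Only $n\leq3$ will be needed.

Let $\cGr_n$ classify points $x_1,\dots,x_n$ of $\bbA^1$, together with a $G$-torsor on $\bbA^1$ trivialized away from these points. Let $\tGr_n$ classify points $x_1,\dots,x_n$, together with $G$-torsors $\calF_1,\dots,\calF_n$ on $\bbA^1$ and isomorphisms $\varphi_i:\calF_i\to\calF_{i-1}$ defined away from $x_i$. Here $\calF_0$ is the trivial torsor. Both functors are represented by ind-schemes which are ind-proper over $\bbA^n$. There are morphisms
\[
\tGr_n\xrightarrow{\;m_n\;}\cGr_n\xrightarrow{\;\pi\;}\bbA^n,
\]
where $m_n$ retains $\calF_n$ with its trivialization $\varphi_1\circ\dots\circ\varphi_n$.

On the formal disc at $x_i$ we use the coordinate $t=z-x_i$. The trivializations of $\calF_{i-1}$ on this disc form an $L^+G$-torsor, and each of them turns $(\calF_i,\varphi_i)$ into a point of $\Gr_G$. This defines morphisms $q_i:\tGr_n\to[L^+G\backslash\Gr_G]$. By Beauville--Laszlo gluing \cite{BL}, the morphism
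\[
p_n:\tGr_n\longrightarrow\tGr_{n-1}\times\bbA^1
\]
which forgets $(\calF_n,\varphi_n)$ is the bundle with fiber $\Gr_G$ associated with the $n$-th of these torsors. Here $\tGr_0$ is a point, so that $\tGr_1=\cGr_1=\Gr_G\times\bbA^1$.

\begin{dfn}
For equivariant complexes $\calA_1,\dots,\calA_n$ on $\Gr_G$, put
\[
\tilde K(\calA_\bullet)=q_1^*\calA_1\otimes\dots\otimes q_n^*\calA_n,\qquad
K(\calA_\bullet)=m_{n*}\tilde K(\calA_\bullet),\qquad
L(\calA_\bullet)=\bigoplus_jR^j\pi_*K(\calA_\bullet).
\]
\end{dfn}

For example, $K(\calA)=\calA\boxtimes\Ql$ on $\Gr_G\times\bbA^1$. The moduli descriptions give two natural identifications.\smallskip

(F1) \emph{Distinct points.} Consider the open set on which $\{x_1,\dots,x_k\}$ and $\{x_{k+1},\dots,x_n\}$ are disjoint. Over it, gluing of torsors identifies $m_n$ with $m_k\times m_{n-k}$, compatibly with the $q_i$. By the K\"unneth formula,
\[
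K(\calA_1,\dots,\calA_n)\simeq K(\calA_1,\dots,\calA_k)\boxtimes K(\calA_{k+1},\dots,\calA_n)
\]
over this set. In particular, over the set $U_n\subset\bbA^n$ of pairwise distinct points, $\cGr_n$ is $\Gr_G^n\times U_n$ and $K(\calA_\bullet)$ is $\calA_1\boxtimes\dots\boxtimes\calA_n\boxtimes\Ql$.\smallskip

(F2) \emph{Equal points.} Over the hyperplane $x_k=x_{k+1}$, the ind-scheme $\cGr_n$ becomes $\cGr_{n-1}$, and $m_n$ factors through the map to $\tGr_{n-1}$ which forgets $\calF_k$. This map is the base change along $q_k$ of $m$, taken modulo $L^+G$. By proper base change and the projection formula, $K(\calA_\bullet)$ restricts to $K(\dots,\calA_k\star\calA_{k+1},\dots)$.\smallskip

The next lemma is the usual source of the tensor structure on $\om$, cf.\ \cite[\S6]{MV}.

\begin{lem}\label{constant}
The K\"unneth isomorphism over $U_n$ extends uniquely to an isomorphism $\ga_{\calA_\bullet}$ from $L(\calA_\bullet)$ to the constant graded sheaf on $\bbA^n$ with value $\om(\calA_1)\otimes\dots\otimes\om(\calA_n)$.
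\end{lem}

\begin{proof}
By proper base change, the sheaves $R^jp_{n*}(q_n^*\calA_n)$ are pulled back from $L^+G$-equivariant sheaves on a point. They are constant because $L^+G$ is connected. By the projection formula, $p_{n*}\tilde K(\calA_1,\dots,\calA_n)$ is therefore an iterated extension of shifts of $\tilde K(\calA_1,\dots,\calA_{n-1})\boxtimes\Ql$. By induction on $n$, the complex $\pi_*K(\calA_\bullet)$ is an iterated extension of shifts of the constant sheaf. So $L(\calA_\bullet)$ is lisse. Restriction of lisse sheaves from $\bbA^n$ to the dense open set $U_n$ is fully faithful, and the lemma follows.
\end{proof}

By (F2), the stalk of $L(\calA,\calB)$ at the origin is $\om(\calA\star\calB)$. We define
\begin{equation}\label{cdef}
c_{\calA,\calB}=(\ga_{\calA,\calB})_{(0,0)}:\om(\calA\star\calB)\isoto\om(\calA)\otimes\om(\calB).
\end{equation}

\subsection{Perversity}

\begin{prop}\label{middle}
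Let $\calA,\calB\in\Sat$. Then $K(\calA,\calB)[2]$ is the intermediate extension of its restriction over $U_2$, and $\calA\star\calB$ is perverse.
\end{prop}

\begin{proof}
By Proposition \ref{semisimple} we may take $\calA=\IC_\la$ and $\calB=\IC_\mu$. Then $\tilde K(\calA,\calB)[2]$ is the intersection complex of a bundle over $\olO_\la\times\bbA^2$ with fiber $\olO_\mu$. By Theorem \ref{decomp}, the complex $K(\calA,\calB)[2]$ is a direct sum of shifts of simple perverse sheaves. Over $U_2$ it is the simple perverse sheaf $\calA\boxtimes\calB\boxtimes\Ql[2]$. Hence
\[
K(\calA,\calB)[2]\simeq J\oplus N,
\]
where $J$ is the intermediate extension and $N$ is supported over the diagonal.

Each $R^j\pi_*N$ vanishes on $U_2$, and by Lemma \ref{constant} it is a direct summand of a constant sheaf. So it is zero. By proper base change, the restriction $N_x$ of $N$ to the fiber over any closed point $(x,x)$ has no cohomology. But $N_x$ is a direct summand of $(\calA\star\calB)[2]$, so it is a sum of shifts of sheaves $\IC_\nu$ by Lemma \ref{support}. Since $\om(\IC_\nu)\neq0$ for all $\nu$, we get $N_x=0$. Thus $N=0$.

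The restriction of $J$ over the diagonal is therefore $(\calA\star\calB)[1]\boxtimes\Ql[1]$. As $J$ is an intermediate extension, this restriction lies in perverse degrees $\leq-1$. So $\calA\star\calB$ lies in perverse degrees $\leq0$. Being self-dual, it is perverse.
\end{proof}

\subsection{The Constraints}\label{symsec}

\begin{proof}[Proof of Theorem \ref{convthm}]
Part (i) is contained in Proposition \ref{middle}. For (ii), it is enough to find isomorphisms which $(\om,c)$ carries to the usual constraints of vector spaces. Indeed, since $\om$ is faithful, such isomorphisms are unique and natural, and they satisfy all the axioms of a symmetric monoidal category. We shall use repeatedly that a morphism of lisse sheaves on a connected scheme is determined by one stalk.\smallskip\\
(1) \emph{The unit.} We have $\om(\IC_0)=\Ql$. The complex $K(\IC_0,\calA)$ is $\calA\boxtimes\Ql$, supported on the locus $\Gr_G\times\bbA^2\subset\cGr_2$ where the trivialization extends to the complement of $x_2$. So $c_{\IC_0,\calA}$ is induced by the evident isomorphism $\IC_0\star\calA\simeq\calA$. The same holds for $\calA\star\IC_0$.\smallskip\\
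(2) \emph{Associativity.} Apply (F2) twice, in the two possible orders. This identifies the fiber of $K(\calA,\calB,\calC)$ over the origin with both $(\calA\star\calB)\star\calC$ and $\calA\star(\calB\star\calC)$, and so gives the usual associativity isomorphism. We compute the stalk of $\ga_{\calA,\calB,\calC}$ at the origin in both descriptions.

On the open set $\{x_3\neq x_1,x_2\}$ we have $L(\calA,\calB,\calC)=L(\calA,\calB)\boxtimes L(\calC)$ by (F1). There $\ga_{\calA,\calB,\calC}=\ga_{\calA,\calB}\boxtimes\id$, because this holds on $U_3$. On the plane $\{x_1=x_2\}$ we have $L(\calA,\calB,\calC)=L(\calA\star\calB,\calC)$ by (F2). There
\[
\ga_{\calA,\calB,\calC}=(c_{\calA,\calB}\otimes\id)\circ\ga_{\calA\star\calB,\calC},
\]
because at the point $(0,0,1)$ both sides are the map $c_{\calA,\calB}\otimes\id$ on $\om(\calA\star\calB)\otimes\om(\calC)$. So the stalk at the origin is $(c_{\calA,\calB}\otimes\id)\circ c_{\calA\star\calB,\calC}$. By the same argument with the plane $\{x_2=x_3\}$, it is also $(\id\otimes c_{\calB,\calC})\circ c_{\calA,\calB\star\calC}$. This is the required compatibility.\smallskip\\
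(3) \emph{Commutativity.} Let $\sigma$ denote the involutions of $\cGr_2$ and of $\bbA^2$ which exchange $x_1$ and $x_2$. Over $U_2$, the map $\sigma$ exchanges the two factors $\Gr_G$. So the symmetry of the tensor product of complexes gives an isomorphism
\[
K(\calA,\calB)\simeq\sigma^*K(\calB,\calA)
\]
over $U_2$. By Proposition \ref{middle}, it extends over $\bbA^2$. On the fiber over the origin $\sigma$ is the identity, and we obtain $\psi:\calA\star\calB\simeq\calB\star\calA$.

Under the isomorphisms $\ga$, the induced map $L(\calA,\calB)\to\sigma^*L(\calB,\calA)$ is given on $U_2$ by
\[
a\otimes b\longmapsto(-1)^{\deg(a)\deg(b)}\,b\otimes a.
\]
The same formula therefore holds at the origin, where it describes $\om(\psi)$. It remains to remove the sign. Write $\calA=\calA^0\oplus\calA^1$, where $\calA^\epsilon$ collects the summands $\IC_\mu$ with $d_\mu\equiv\epsilon\pmod2$, and likewise for $\calB$. By Proposition \ref{betti}, the space $\om(\calA^\epsilon)$ lies in degrees congruent to $\epsilon$. Multiplying $\psi$ by $-1$ on the summand $\calA^1\star\calB^1$ thus gives an isomorphism which induces $a\otimes b\mapsto b\otimes a$.
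\end{proof}

\section{The Tannakian Group}\label{tansec}

We use Tannakian duality in the following form \cite[Proposition 1.20, Theorem 2.11]{DM}; see also \cite[Theorem 2.7]{BR}. Consider a $\Ql$-linear abelian symmetric monoidal category with an exact, faithful, linear and symmetric monoidal functor $\om$ to finite dimensional vector spaces. Suppose that every object $\calA$ with $\dim\om(\calA)=1$ has a tensor inverse. Then the tensor automorphisms of $\om$ form an affine group scheme $H$, and $\om$ lifts to a tensor equivalence with $\Rep_{\Ql}(H)$. Moreover, $H$ is of finite type if the category has a tensor generator. If $H$ is connected and of finite type, then it is reductive if the category is semisimple \cite[Propositions 2.20 and 2.23]{DM}.

\begin{prop}\label{tannaka}
The functor $\om$ lifts to a tensor equivalence $\Sat\simeq\Rep_{\Ql}(H)$, where $H=\operatorname{Aut}^\star(\om)$ is a connected reductive group.
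\end{prop}

\begin{proof}
We follow \cite[\S7]{MV} and \cite{Ri}. First, $\IC_{\la+\mu}$ occurs in $\IC_\la\star\IC_\mu$. Indeed, $\om(\IC_\la)\otimes\om(\IC_\mu)$ is nonzero in degree $d_{\la+\mu}$. By Proposition \ref{betti} and \eqref{gap}, none of the other summands allowed by Lemma \ref{support} has cohomology in that degree.

Suppose that $\dim\om(\calA)=1$. By Propositions \ref{semisimple} and \ref{betti}, we have $\calA=\IC_\mu$ with $d_\mu=0$. Then $\mu$ is orthogonal to all roots, so $-\mu$ is dominant. The object $\IC_\mu\star\IC_{-\mu}$ contains $\IC_0$ and has one-dimensional cohomology, so it is $\IC_0$. In view of Corollary \ref{faithful} and Theorem \ref{convthm}, Tannakian duality applies.

If $\mu_1,\dots,\mu_k$ generate the monoid $X_+^\vee$, then $\bigoplus_i\IC_{\mu_i}$ is a tensor generator. So $H$ is of finite type. For $\mu\neq0$, the powers of $\IC_\mu$ contain the infinitely many simple objects $\IC_{n\mu}$. Hence no nontrivial irreducible representation of $H$ factors through a finite group, and $H$ is connected. It is reductive by Proposition \ref{semisimple}.
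\end{proof}

\section{The Dual Root Datum}\label{dualsec}

We first prove the recognition criterion, which involves no geometry.

\begin{proof}[Proof of Theorem \ref{recthm}]
Choose a maximal torus of $H$ containing the image of $h$, and a system of positive roots for which $h$ is dominant. Let $X'$ be the character lattice, $X'_+$ the monoid of dominant weights, and $\be_1,\dots,\be_s$ the simple roots. Sending $\mu$ to the highest weight of $V_\mu$ defines a bijection $\phi:X_+^\vee\to X'_+$. Since $h$ is dominant, a highest weight vector has the highest degree. So (b) reads
\begin{equation}\label{degree}
\langle h,\phi(\mu)\rangle=d_\mu.
\end{equation}
We identify the root datum of $H$ in four steps.\smallskip\\
(1) \emph{The map $\phi$ is additive.}\smallskip\\
Given $\la$ and $\mu$, define $\nu$ by $\phi(\nu)=\phi(\la)+\phi(\mu)$. The product of two highest weight vectors generates a copy of $V_\nu$ in $V_\la\otimes V_\mu$, so $\nu\leq\la+\mu$ by (a). On the other hand, $d_\nu=d_{\la+\mu}$ by \eqref{degree}. Hence $\nu=\la+\mu$ by \eqref{gap}.

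Both lattices are generated by their dominant elements, so $\phi$ extends to an isomorphism $X^\vee\simeq X'$. We use it to identify them. Then $X'_+=X_+^\vee$, the representation $V_\mu$ has highest weight $\mu$, and $h=2\rho$.\smallskip\\
(2) \emph{One has $s=r$, and after renumbering, $\be_i^\vee=k_i\al_i$ with $k_i>0$.}\smallskip\\
The inequalities $\be_i^\vee\geq0$ and the inequalities $\al_i\geq0$ define the same cone in $X^\vee\otimes\mathbb Q$. So the dual cone is spanned by the $\be_i^\vee$, and also by the $\al_i$. Each of the two families is linearly independent, and hence consists of one vector on each extremal ray of the dual cone.\smallskip\\
(3) \emph{Each $\be_i$ is a sum of simple coroots of $G$.}\smallskip\\
Take $\mu$ as in (c) and a highest weight vector $v\in V_\mu$. Let $e_i,f_i\in\operatorname{Lie}(H)$ be root vectors for $\be_i$ and $-\be_i$. By (2) we have $\langle\be_i^\vee,\mu\rangle>0$, so $f_iv\neq0$. Thus
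\[
f_iv\otimes v-v\otimes f_iv\;\in\;V_\mu\otimes V_\mu
\]
is a nonzero vector of weight $2\mu-\be_i$. Every $e_j$ kills it, because $e_jv=0$ and $e_jf_iv$ is a multiple of $v$. So $V_{2\mu-\be_i}$ occurs in $V_\mu\otimes V_\mu$, and (a) gives $2\mu-\be_i\leq2\mu$.\smallskip\\
(4) \emph{One has $\be_i=\al_i^\vee$ and $\be_i^\vee=\al_i$ for all $i$.}\smallskip\\
By (3), the root $\be_i$ is a sum of $n_i\geq1$ simple coroots. Then $f_i$ lowers degrees by $\langle2\rho,\be_i\rangle=2n_i$. The space $V_\mu$ is spanned by the vectors $f_{i_1}\cdots f_{i_k}v$. Hence its part of degree $d_\mu-2$ is spanned by those $f_iv$ for which $n_i=1$. By (c), all $r$ indices must have this property. So for each $i$ there is a $j$ with $\be_i=\al_j^\vee$, and
\[
2=\langle\be_i^\vee,\be_i\rangle=k_i\langle\al_i,\al_j^\vee\rangle.
\]
Since $\langle\al_i,\al_j^\vee\rangle\leq0$ for $j\neq i$, we get $j=i$ and $k_i=1$.\smallskip

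A based root datum is determined by its lattice, simple roots and simple coroots. So $H$ and $\hat G$ have the same based root datum. By the isomorphism theorem \cite[Theorem 9.6.2]{Sp}, an isomorphism of root data is induced by an isomorphism of groups, which is unique up to conjugation by the maximal torus. This gives the required isomorphism $H\simeq\hat G$.
\end{proof}

\begin{rmk}
Condition (c) cannot be omitted. Let $G=\mathrm{SL}_2$, so that $\hat G=\mathrm{PGL}_2$. Take $H=\mathrm{SL}_2$, let $h$ be twice its simple coroot, and let $V_{k\al^\vee}$ be the $k$-th symmetric power of the standard representation. Then (a) and (b) hold, but $H\not\simeq\hat G$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part (i) is Theorem \ref{convthm}, and $\om$ is exact and faithful by Corollary \ref{faithful}. Let $H$ be the group of Proposition \ref{tannaka}. Its irreducible representations are the $V_\mu=\om(\IC_\mu)$. Since $c$ respects degrees, letting $u\in\bbG_m$ act on $\om^j$ by $u^j$ defines a cocharacter $h:\bbG_m\to H$. Condition (a) of Theorem \ref{recthm} holds by Lemma \ref{support}, and conditions (b) and (c) hold by Proposition \ref{betti}. We obtain an isomorphism $H\simeq\hat G$ under which $\om(\IC_\mu)$ has highest weight $\mu$, and hence the equivalence in (ii).

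Lifts of $\om$ to a tensor equivalence with $\Rep_{\Ql}(\hat G)$ correspond to isomorphisms $\hat G\simeq H$. So two lifts as in (ii) differ by an automorphism $\theta$ of $\hat G$ which preserves the class of every irreducible representation. After composing with an inner automorphism, we may assume that $\theta$ preserves $\hat T$ and $\hat B$. Then $\theta$ fixes every dominant weight, and so induces the identity on the root datum. By the isomorphism theorem, $\theta$ is inner.
\end{proof}

\appendix

\section{Conventions on Sheaves}\label{pervapp}

A reductive group over a separably closed field $F$ is split. The algebraic closure of $F$ is purely inseparable over $F$, so base change to it does not alter \'etale sites. It therefore preserves $\Sat$, the sheaves $\IC_\mu$, and the functors $\star$ and $\om$. This justifies the assumption made in \S\ref{satsec}.

We work in bounded constructible derived categories with coefficients in $\Ql$. Functors are derived, and Tate twists are ignored. Complexes on $\Gr_G$ are supported on closed subschemes $Z$ of finite type. If $Z$ is $L^+G$-stable, then $L^+G$ acts on it through a smooth connected jet group $G_N:R\mapsto G(R[t]/t^{N+1})$. An \emph{equivariant complex} on $Z$ is a complex on the stack $[G_N\backslash Z]$. The choice of $N$ does not matter, since the kernels of the transition maps are connected and unipotent. The equivariant complexes which are perverse on $Z$ are the equivariant perverse sheaves \cite[Remark 5.5]{LO}. They form a full subcategory of the perverse sheaves on $Z$, stable under subquotients. In this way all constructions of \S\ref{convsec} take place on schemes of finite type, and all bundles occurring there are \'etale locally trivial.

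\begin{thm}[Decomposition theorem {\cite[5.3.8, 5.4.5, 6.2.5]{BBD}}]\label{decomp}
Let $f:Y\to Z$ be a proper morphism of varieties over an algebraically closed field, with $Y$ irreducible. Then $f_*\IC_Y$ is a finite direct sum of shifts of simple perverse sheaves.
\end{thm}

Since $G$ is split, we need this only for morphisms defined over the algebraic closure of the prime field. By the Krull--Schmidt theorem, any direct summand of such a sum is isomorphic to the sum of some of its terms.

\section{Parity Vanishing}\label{parapp}

Lemma \ref{parity} is due to Kazhdan and Lusztig; see \cite[\S11]{Lu}. We give the known proof through the fibers of a Demazure resolution, cf.\ \cite[Appendix]{Ga} and \cite{dCHL}.

Let $I\subset L^+G$ be the preimage of $B$ under $t\mapsto0$. We use the following facts from the affine Bruhat decomposition \cite[\S8]{PR}. Every $I$-orbit in $\Gr_G$ contains a point $t^\nu e_0$ with $\nu\in X^\vee$. Each simple affine root $a$ gives a parahoric subgroup $\calP\supset I$ with $\calP/I\simeq\mathbb P^1$. Each of the two root subgroups $U_{\pm a}\simeq\bbG_a$ of $\calP$ fixes one point of $\calP/I$ and acts simply transitively on its complement. Finally, for suitable such parahorics $\calP_1,\dots,\calP_d$ and an $I$-fixed point $y_0$, the map
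\[
\calP_1\times^I\dots\times^I\calP_d/I\longrightarrow\olO_\mu,\qquad(g_1,\dots,g_d)\longmapsto g_1\cdots g_d\,y_0,
\]
is a resolution of singularities, the \emph{Demazure resolution}.

\begin{proof}[Proof of Lemma \ref{parity}]
By Theorem \ref{decomp}, the sheaf $\IC_\mu$ is a direct summand of the direct image of $\Ql[d_\mu]$ under the Demazure resolution. So it suffices to show that the fibers of the resolution have no odd cohomology. We argue by induction, starting from the inclusion of $y_0$. Let $Z$ be a projective variety, and let $f:Z\to\Gr_G$ be an $I$-equivariant map whose fibers have no odd cohomology. We must show the same for
\[
f':\calP\times^IZ\longrightarrow\Gr_G,\qquad(g,x)\longmapsto gf(x).
\]

By equivariance, it is enough to consider the fiber over a point $y=t^\nu e_0$. The root subgroup $u_\al(t^n\,\bbG_a)$ fixes $y$ when $n\geq\langle\al,\nu\rangle$, and the opposite one fixes $y$ when $n\leq\langle\al,\nu\rangle$. So one of the groups $U_{\pm a}$ fixes $y$. The projection $f'^{-1}(y)\to\calP/I$ is equivariant for this group, and its fiber over $gI$ is isomorphic to $f^{-1}(g^{-1}y)$. Hence $f'^{-1}(y)$ has a closed subscheme of the form $f^{-1}(y_1)$ whose complement is of the form $\bbA^1\times f^{-1}(y_2)$. Neither piece has compactly supported cohomology in odd degrees. So the proper scheme $f'^{-1}(y)$ has no odd cohomology.
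\end{proof}

\end{document}
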